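\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DA}{\mathcal{D}(A)}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of Convergence for Spectrally-Filtered\\
Discrete-in-time Data Assimilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Celik, Olson and Titi that direct
insertion of spectrally-filtered observations, at any fixed time spacing and
sufficiently fine spatial resolution, recovers a solution of the periodic
two-dimensional Navier--Stokes equations at an exponential rate. Between
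observations the error gains one derivative, by a single linear Gronwall
argument. Each insertion then exchanges that derivative for a small factor.
The proof covers type-I and type-II interpolants at once and gives
convergence in $H^2$ for both.
\end{abstract}

\section{Introduction}\label{intro}

Data assimilation seeks the state of an evolving system from coarse
measurements, relying on the equations of motion to supply the scales that
are not measured. In the method of direct insertion the model is run forward,
and each new measurement replaces the corresponding part of the forecast.
Hayden, Olson and Titi \cite{HOT} proved that this method converges for the
two-dimensional Navier--Stokes equations when low Fourier modes are observed
at discrete times. Celik, Olson and Titi \cite{COT} added a spectral filter
and extended the result to the two types of general interpolants in Azouani,
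Olson and Titi \cite{AOT}, which include local averages and nodal values.
Their proof treats the two types separately. For type I it combines an $H^1$
estimate with continuous dependence in $L^2$. For type II it passes to the
vorticity, derives a differential inequality with a cubic term, and controls
that term by a continuity argument on each time interval. The purpose of
this paper is to replace both arguments by one shorter argument.

The closest earlier work in method is that of Chueshov \cite{Chueshov} on the
primitive equations. He first bounds the approximating sequence and then
obtains a contraction from the squeezing property of Ladyzhenskaya
\cite{Lady}. His interpolants are projections satisfying operator bounds on
$L^2$ and $H^2$, which excludes nodal values. Squeezing is also used by
Olja\v{c}a, Br\"ocker and Kuna \cite{OBK} for noisy observations, while
discrete-in-time nudging is treated by Foias, Mondaini and Titi \cite{FMT}
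and by Celik and Olson \cite{CO}. In place of squeezing we use the
\emph{smoothing property} for differences of solutions. This idea comes from
the theory of exponential attractors, see Efendiev, Miranville and Zelik
\cite{EMZ}, and the use of a time weight to prove such estimates is
classical, see for example Kuksin and Shirikyan \cite[Chapter~2]{KS}.
Our contribution is the observation that an elementary version of it, proved
in full below, is all the theorem of \cite{COT} requires.

We keep the notation of \cite{COT}. Let $H$, $V$ and $\DA$ consist of the
periodic, divergence-free, mean-zero vector fields on $\Omega=[0,L]^2$ of
class $L^2$, $H^1$ and $H^2$, respectively. Let $P_\sigma$ be the orthogonal
projection of $L^2$ onto $H$, and put $A=-\Delta$ and
$B(a,b)=P_\sigma(a\cdot\nabla b)$. The smallest eigenvalue of $A$ is
$\lambda_1=(2\pi/L)^2$. We write
\[
 \|\phi\|_s=\|A^{s/2}\phi\|_{L^2},\qquad
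 |\phi|=\|\phi\|_0\qquad\text{and}\qquad \|\phi\|=\|\phi\|_1 .
\]
The Navier--Stokes equations with viscosity $\nu>0$ and force
$f\in L^\infty([t_0,\infty);H)$ are
\begin{equation}\label{nse}
 \frac{dU}{dt}+\nu AU+B(U,U)=f,\qquad U(t_0)=U_0\in V.
\end{equation}
Set $F=\esssup_{t\ge t_0}|f(t)|^2$, and let $S(t,\tau;w_*)$ denote the value
at time $t$ of the solution which equals $w_*$ at time $\tau$.

\begin{definition}\label{interp}
Let $c_1,h>0$. A \emph{type-I interpolant observable} is a linear map
$I_h\colon V\to L^2$ with
\[
 \|\phi-I_h\phi\|_{L^2}^2\le c_1h^2\|\phi\|^2\qquad\text{for }\phi\in V.
\]
A \emph{type-II interpolant observable} is a linear map
$I_h\colon\DA\to L^2$ with
\begin{equation}\label{typetwo}
 \|\phi-I_h\phi\|_{L^2}^2\le c_1h^2\big(\|\phi\|^2+h^2|A\phi|^2\big)
 \qquad\text{for }\phi\in\DA.
\end{equation}
\end{definition}

Both types satisfy \eqref{typetwo}. Let $P_\lambda$ be the orthogonal
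projection of $H$ onto the Fourier modes with $|k|^2\le\lambda$, and put
\[
 Q_\lambda=I-P_\lambda,\qquad J=P_\lambda P_\sigma I_h
 \qquad\text{and}\qquad E=I-J.
\]
The algorithm of \cite{COT} is the following.

\begin{definition}\label{algorithm}
Given $\delta>0$ and a solution $U$ of \eqref{nse}, let $t_n=t_0+n\delta$ and
\[
 u_0=JU(t_0),\qquad u_{n+1}=ES(t_{n+1},t_n;u_n)+JU(t_{n+1}).
\]
The \emph{approximating solution} is $u(t)=S(t,t_n;u_n)$ for
$t\in[t_n,t_{n+1})$.
\end{definition}

We assume of the reference solution that, for some $R>0$,
\begin{equation}\label{hypV}
 \|U(t)\|\le R\qquad\text{for all }t\ge t_0.
\end{equation}
In the type-II case the observations must be defined, and we assume also that
\begin{equation}\label{hypA}
 U(t_n)\in\DA\quad\text{for all }n\ge0
 \qquad\text{and}\qquad |AU_0|^2\le\lambda_1R^2.
\end{equation}
These conditions are contained in the working assumptions of
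\cite[Section~2]{COT}. It is supposed there that from time $t_0$ onward $U$
lies in an absorbing ball of radius $\rho_V$ in $V$ and, for type II, in one
of radius $\rho_A$ in $\DA$. One may then take $R=\rho_V$ for type I and
$R=\max\{\rho_V,\lambda_1^{-1/2}\rho_A\}$ for type II, so that $R$ depends
only on $f$, $\nu$ and $L$.

\begin{theorem}\label{main}
For every $\delta>0$ and $\gamma\in(0,1)$ there are positive constants
$\lambda$, $h_0$ and $K$, depending only on $\delta$, $\gamma$, $c_1$, $F$,
$\nu$, $L$ and $R$, with the following property. Let $I_h$ be an interpolant
observable of either type with $h\le h_0$. Let $U$ be a solution of
\eqref{nse} satisfying \eqref{hypV} and, for type II, \eqref{hypA}. Then the
approximating solution $u$ is well defined, and for $t\in[t_n,t_{n+1})$,
\begin{align*}
 \|U(t)-u(t)\|^2&\le 2KR^2\gamma^n &&\text{if }n\ge0,\\
 |A(U(t)-u(t))|^2&\le 2K\lambda R^2\gamma^n &&\text{if }n\ge1.
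\end{align*}
In particular, $U(t)-u(t)\to0$ exponentially in $H$, $V$ and $\DA$ as
$t\to\infty$.
\end{theorem}

Convergence in $H$ is the main result, Theorem~1.3, of \cite{COT}. The two
displayed bounds also give the sharper conclusions of Theorems~3.2 and~4.1
there, namely convergence in $V$ for type I and convergence of the vorticity
in $H^1$ for type II.

Section~\ref{prelim} lists the classical facts we need and bounds the
operator $E$. Section~\ref{proof} proves the smoothing estimate and then
Theorem~\ref{main}. Section~\ref{concl} compares the argument, and the
constants it produces, with those of \cite{COT}.

\section{Preliminaries}\label{prelim}

Fourier series give the Poincar\'e inequality
$\lambda_1\|\phi\|_s^2\le\|\phi\|_{s+1}^2$ and, for $s=1,2$, the bounds
\begin{equation}\label{spectral}
 \|Q_\lambda\phi\|_s^2\le\lambda^{s-2}|A\phi|^2
 \qquad\text{and}\qquad
 \|P_\lambda\phi\|_s^2\le\lambda^s|\phi|^2 .
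\end{equation}
The next proposition uses the same decomposition as
\cite[Proposition~2.1]{COT}. The difference is that we keep the factor
$\lambda^{-1}$ in the first estimate, where \cite{COT} replaces it by
$\lambda_1^{-1}$. This factor will be the source of the contraction.

\begin{proposition}\label{filter}
Suppose that
\begin{equation}\label{hcond}
 \lambda\ge\lambda_1\qquad\text{and}\qquad
 c_1\lambda^2h^2(\lambda_1^{-1}+h^2)\le1.
\end{equation}
Then for interpolant observables of either type,
\begin{equation}\label{Eboth}
 \|E\phi\|^2\le2\lambda^{-1}|A\phi|^2
 \quad\text{and}\quad
 |AE\phi|^2\le2|A\phi|^2\qquad\text{for }\phi\in\DA.
\end{equation}
For type I one also has
\begin{equation}\label{Eone}
 \|E\phi\|^2\le(1+c_1\lambda h^2)\|\phi\|^2\le2\|\phi\|^2
 \qquad\text{for }\phi\in V.
\end{equation}
\end{proposition}

\begin{proof}
The two terms of $E\phi=Q_\lambda\phi+P_\lambda P_\sigma(\phi-I_h\phi)$ have
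no Fourier modes in common. Hence, for $s=1,2$,
\begin{equation}\label{split}
 \|E\phi\|_s^2\le\|Q_\lambda\phi\|_s^2+\lambda^s\|\phi-I_h\phi\|_{L^2}^2 .
\end{equation}
By \eqref{typetwo}, Poincar\'e's inequality and \eqref{hcond} we have
$\|\phi-I_h\phi\|_{L^2}^2\le\lambda^{-2}|A\phi|^2$. Each term on the right of
\eqref{split} is therefore at most $\lambda^{s-2}|A\phi|^2$, which proves
\eqref{Eboth}. For \eqref{Eone}, insert the type-I bound in \eqref{split}
with $s=1$ and note that $c_1\lambda h^2\le\lambda_1/\lambda\le1$.
\end{proof}

The nonlinear term is estimated using only H\"older's inequality and the
embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$. Since $P_\sigma$
commutes with derivatives, there is a constant $c$, depending only on $L$,
such that for $a,b\in\DA$,
\begin{equation}\label{bilinear}
\begin{aligned}
 |B(a,b)|&\le\|a\|_{L^\infty}\|\nabla b\|_{L^2}\le c|Aa|\,\|b\|,\\
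 |B(a,b)|&\le\|a\|_{L^4}\|\nabla b\|_{L^4}\le c\|a\|\,|Ab|,\\
 \|B(a,b)\|&\le\|\nabla a\|_{L^4}\|\nabla b\|_{L^4}
   +\|a\|_{L^\infty}\|\nabla^2b\|_{L^2}\le c|Aa|\,|Ab|.
\end{aligned}
\end{equation}

Finally, we use the following textbook facts, see \cite{CF,Robinson,Temam}.
For $t_0\le\tau<T$ and $w_*\in V$ the Navier--Stokes equations have a unique
solution $w\in C([\tau,T];V)\cap L^2(\tau,T;\DA)$ with $w(\tau)=w_*$. It is
the limit in $C([\tau,T];H)$, as $\mu\to\infty$, of the Galerkin
approximations $w^\mu(t)\in P_\mu H$ defined by
\[
 \frac{dw^\mu}{dt}+\nu Aw^\mu+P_\mu B(w^\mu,w^\mu)=P_\mu f,
 \qquad w^\mu(\tau)=P_\mu w_*.
\]
In the periodic two-dimensional setting $(B(w,w),Aw)=0$ for $w\in\DA$.
Testing the equation with $Aw$ and using
$2|f||Aw|\le\nu|Aw|^2+F/\nu$ thus gives the enstrophy inequality
\begin{equation}\label{enstrophy}
 \frac{d}{dt}\|w\|^2+\nu|Aw|^2\le\frac F\nu ,
\end{equation}
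which holds for solutions and for their Galerkin approximations.

\section{Type-I and Type-II Interpolant Observables}\label{proof}

We first show that the difference of two solutions gains a derivative. The
force cancels from the equation for the difference, so no further
regularity of $f$ is needed. Put
\begin{equation}\label{Kdef}
 K=\exp\Big\{\frac{4c^2}{\nu^2}\Big(9R^2+\frac{\delta F}{\nu}\Big)\Big\}.
\end{equation}

\begin{proposition}\label{smoothing}
Let $U$ and $u$ be any two solutions of the Navier--Stokes equations with
force $f$ on $[\tau,\tau+\delta]$ such that $\|U(\tau)\|\le3R$ and
$\|u(\tau)\|\le3R$. Then $v=U-u$ satisfies
\begin{equation}\label{gain}
 \|v(t)\|^2+\nu(t-\tau)|Av(t)|^2\le K\|v(\tau)\|^2
 \qquad\text{for }t\in(\tau,\tau+\delta].
\end{equation}
If $v(\tau)\in\DA$, then also $|Av(t)|^2\le K|Av(\tau)|^2$ for these $t$.
\end{proposition}

\begin{proof}
It suffices to prove the bounds for the Galerkin approximations. Indeed,
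$P_\mu$ does not increase the norms of the data, and the bounds pass to the
limit at each fixed $t$ by Fatou's lemma applied to the Fourier coefficients.
We omit the superscript $\mu$.

Let $g=2c^2\nu^{-1}(|AU|^2+|Au|^2)$. Integrating \eqref{enstrophy} for $U$
and for $u$ shows that
\[
 \int_\tau^{\tau+\delta}g\,dt\le\log K.
\]
The difference solves
\[
 \frac{dv}{dt}+\nu Av=-P_\mu N,\qquad\text{where}\qquad N=B(U,v)+B(v,u),
\]
and \eqref{bilinear} gives $\|N\|_{s-1}^2\le\nu g\|v\|_s^2$ for $s=1,2$.
Test with $A^sv$ and use
\[
 2|(N,A^sv)|\le2\|N\|_{s-1}\|v\|_{s+1}
 \le\nu^{-1}\|N\|_{s-1}^2+\nu\|v\|_{s+1}^2
\]
to obtain
\begin{equation}\label{energy}
 \frac{d}{dt}\|v\|_s^2+\nu\|v\|_{s+1}^2\le g\|v\|_s^2
 \qquad\text{for }s=1,2.
\end{equation}
Consequently $Y=\|v\|^2+\nu(t-\tau)|Av|^2$ satisfies
\[
 \frac{dY}{dt}
 =\Big(\frac{d}{dt}\|v\|^2+\nu|Av|^2\Big)+\nu(t-\tau)\frac{d}{dt}|Av|^2
 \le gY.
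\]
Gronwall's inequality now gives \eqref{gain}. Applied to \eqref{energy} with
$s=2$, it gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $K$ given by \eqref{Kdef}, fix any
\begin{equation}\label{lcond}
 \lambda\ge\max\Big\{\lambda_1,\frac{2K}{\gamma\nu\delta}\Big\},
\end{equation}
and then choose $h_0$ so that \eqref{hcond} holds for $h\le h_0$. Write
\[
 v_n=U(t_n)-u_n\qquad\text{and}\qquad
 \tilde v_{n+1}=U(t_{n+1})-S(t_{n+1},t_n;u_n).
\]
We show by induction that $u_n$ is a well-defined element of $V$ and that
\begin{equation}\label{induct}
 \|v_n\|^2\le2R^2\gamma^n.
\end{equation}
Since $v_0=EU_0$, the case $n=0$ follows from \eqref{Eone} and \eqref{hypV}
for type I, and from \eqref{Eboth} and \eqref{hypA} for type II.

Suppose the claim holds for $n$. Then $\|u_n\|\le R+\sqrt2R\le3R$, so
Proposition~\ref{smoothing} applies with $\tau=t_n$. It shows that
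$\tilde v_{n+1}\in\DA$ and $\nu\delta|A\tilde v_{n+1}|^2\le K\|v_n\|^2$.
The forecast $U(t_{n+1})-\tilde v_{n+1}$ therefore lies in the domain of
$I_h$, so $u_{n+1}$ is defined, and $E+J=I$ gives
$v_{n+1}=E\tilde v_{n+1}$. By \eqref{Eboth} and \eqref{lcond},
\begin{equation}\label{contract}
 \max\big\{\|v_{n+1}\|^2,\ \lambda^{-1}|Av_{n+1}|^2\big\}
 \le\frac2\lambda|A\tilde v_{n+1}|^2
 \le\frac{2K}{\lambda\nu\delta}\|v_n\|^2\le\gamma\|v_n\|^2 .
\end{equation}
This closes the induction and also shows that
$|Av_n|^2\le2\lambda R^2\gamma^n$ for $n\ge1$.

By Proposition~\ref{smoothing}, these bounds on $\|v_n\|^2$ and $|Av_n|^2$
persist on $[t_n,t_{n+1})$ up to a factor $K$. This gives the two estimates
in the theorem. Exponential convergence follows from Poincar\'e's inequality
and the fact that $n>(t-t_0)/\delta-1$ on that interval.
\end{proof}

\begin{remark}
For type I the parameters can be chosen so that convergence holds for
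\emph{all} $U_0,u_0\in V$, with no assumption \eqref{hypV}. Fix $\rho>0$ with
$\rho^2\ge F/(\lambda_1\nu^2)$, and put $q=e^{-\lambda_1\nu\delta/4}$ and
$R=5\rho/(q(1-q))$. Choose $\lambda$ and $h$ as above, requiring in addition
that $1+c_1\lambda h^2\le q^{-2}$. By \eqref{enstrophy} we have
$\|U(t)\|\le2\rho\le R$ for large $t$, and
$\|S(t_{n+1},t_n;u_n)\|\le q^2\|u_n\|+\rho$. Hence \eqref{Eone} gives
$\|v_{n+1}\|\le q\|v_n\|+5\rho/q$ for large $n$, so that
$\limsup\|v_n\|\le R$. The induction can then be started at a sufficiently
late observation time.
\end{remark}

\section{Conclusions}\label{concl}

The convergence theorem of \cite{COT} follows from two bounds on squared
norms. On differences of solutions, the flow over one time step maps $V$ to
$\DA$ with constant $K/(\nu\delta)$. The insertion maps $\DA$ back to $V$
with constant $2/\lambda$. Their product is less than one when $\lambda$ is
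large.

The proof is short because the error equation is treated as linear, with
both $U$ and $u$ as coefficients. These enter only through the time integral
of $|AU|^2+|Au|^2$, which the enstrophy inequality controls. No cubic term
arises, and so no continuity argument is needed. The vorticity formulation,
the $L^2$ continuous dependence theorem and the $H^3$ regularity of the
individual solutions, all used in \cite{COT}, also drop out. The type of the
interpolant matters only for its domain and for the bound on the initial
error.

Conditions \eqref{hcond} and \eqref{lcond} are explicit, but they are not
meant to be sharp. The constant $K$ is exponential in $R^2/\nu^2$ even for
small $\delta$, and for type I we ask that $\lambda^2h^2$, rather than
$\lambda h^2$, be small. The theorems of \cite{COT} assert no particular size
for $h$ or $\lambda$, but tracking the constants in the longer proofs given
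there can lead to a less restrictive resolution.

\end{document}
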